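\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\la}{\langle}
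\newcommand{\ra}{\rangle}
\newcommand{\ox}{\otimes}
\newcommand{\x}{\times}
\newcommand{\bQuot}{\mathbf{Quot}}
\newcommand{\bHilb}{\mathbf{Hilb}}
\newcommand{\cExt}{\mathcal{E}xt}

\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\prk}{prk}

\title{Semiorthogonal decompositions and Quot schemes of points on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14F08. Secondary: 14C05, 14A30, 13D07.}
\keywords{Quot scheme, Hilbert scheme, derived category, semiorthogonal
decomposition, quasi-smooth derived scheme.}

\begin{document}

\begin{abstract}
 Let $E$ be a vector bundle of rank $r\geq 2$ on a smooth complex projective
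 surface $S$, and let $n\geq 2$. The Betti numbers of the scheme $\Quot^n(E)$
 of length $n$ quotients of $E$ are expressed by those of the products
 $\Hilb^{n_1}(S)\x\cdots\x\Hilb^{n_r}(S)$ with $\sum n_i=n$. Jindal, Kaushik,
 Monavari, Ricolfi and Schlegel Mejia raised the question of lifting this to a
 semiorthogonal decomposition, possibly after passing to derived enhancements.
 We show that neither $\Quot^n(E)$ nor its standard enhancement has such a
 decomposition compatible with the maps to $\Sym^n S$, whichever quasi-smooth
 enhancements are put on the Hilbert schemes. For $r,n\geq 4$ and the standard
 enhancements, no compatibility needs to be assumed.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

Let $E$ be a vector bundle of rank $r$ on a smooth connected projective surface
$S$ over $\CC$. We write $\Quot^n(E)$ for the scheme of quotients $E\to Q$,
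where $Q$ is a sheaf of finite length $n$. It is projective and irreducible of
dimension $n(r+1)$, see \cite{EL}. For $r=1$ it is the Hilbert scheme
$\Hilb^n(S)$, which is smooth, whereas for $r,n\geq 2$ it is singular. Given
non-negative integers $\nu=(n_1,\ldots,n_r)$ with sum $|\nu|=n$, put
 $$
 H_\nu=\Hilb^{n_1}(S)\x\cdots\x\Hilb^{n_r}(S).
 $$
Both $\Quot^n(E)$ and $H_\nu$ map onto $\Sym^n S$, by taking the total support
with multiplicities.

Several invariants of $\Quot^n(E)$ are determined by those of the varieties
$H_\nu$. Mozgovoy \cite{Mo} computed its class in the Grothendieck ring of
varieties. Recently, Jindal, Kaushik, Monavari, Ricolfi and Schlegel Mejia
\cite{JKMRS} proved that its cohomology is pure, and that the generating series
of its Poincar\'e polynomials factors into $r$ series of rank one. They raise,
and leave open, the question of a semiorthogonal decomposition
 \begin{equation}\label{eqn:question}
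 D^b(\Quot^n(E))=\big\la D^b(H_\nu) \ ; \ |\nu|=n \big\ra ,
 \end{equation}
possibly after the Quot and Hilbert schemes are replaced by derived
enhancements. When $S$ is replaced by a smooth projective curve,
(\ref{eqn:question}) is a theorem of Toda \cite{To}; see also Marian and
Negu\c{t} \cite{MN}.

Quot schemes have a standard derived enhancement $\bQuot^n(E)$, see
\cite{CK,MPR}, which on a surface is quasi-smooth. Taking
$\bHilb^n(S)=\bQuot^n(\cO_S)$, we get standard enhancements $\bH_\nu$ of the
$H_\nu$. We say that a functor between derived categories of spaces over
$\Sym^n S$ \emph{preserves supports} if, for every closed point $z\in\Sym^n S$,
it takes objects supported over $z$ to objects supported over $z$. For instance,
a Fourier--Mukai functor has this property when its kernel is supported on the
fibre product over $\Sym^n S$. This is so for kernels built from flags or
extensions of quotients, such as those used for curves. Our main result gives a
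negative answer to the question for all functors of this kind.

\begin{theorem} \label{thm:main}
 Suppose that $r,n\geq 2$, and let $\bX$ be either $\Quot^n(E)$ or
 $\bQuot^n(E)$. For each $\nu$, let $\bZ_\nu$ be any quasi-smooth derived scheme
 with classical truncation $H_\nu$. Then there are no fully faithful functors
 $\Phi_\nu:D^b(\bZ_\nu)\to D^b(\bX)$ which preserve supports and whose images
 form, in some order, a semiorthogonal decomposition of $D^b(\bX)$.
\end{theorem}

When the rank and the length are a little larger, the condition on supports can
be dropped.

\begin{theorem} \label{thm:absolute}
 Suppose that $r,n\geq 4$. Then $D^b(\bQuot^n(E))$ has no semiorthogonal
 decomposition all of whose components are equivalent to categories of the form
 $D^b(\bH_\nu)$ or $D^b(H_\nu)$, with $|\nu|=n$.
\end{theorem}

\begin{corollary} \label{cor:perf}
 Theorem \ref{thm:absolute} also holds with the dg categories $\Perf$ of perfect
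 complexes in place of $D^b$.
\end{corollary}

The idea of the proof is as follows. To a triangulated category $\cT$ we attach
a number $\prk(\cT)$, the largest number of variables of a polynomial ring
generated in degree two that embeds in some algebra $\Ext^*(F,F)$. For a
semiorthogonal decomposition, this number is the maximum of its values on the
components. The components need not be admissible for this, and no control is
needed on the morphisms between different components. On a quasi-smooth derived
scheme, $\prk$ is governed by the obstruction spaces. We compare a reduced
cycle in $\Sym^n S$ with a cycle having one double point. On the side of the
Hilbert schemes the invariant goes up by at most one, because the fibre acquires
at most one dimension. On the side of the derived Quot scheme it goes up by at
least two, because $\cO_x^{\oplus 2}$ has two more endomorphisms than
$\cO_x\oplus\cO_y$.

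Measuring objects by polynomial rings of cohomology operators is the basis of
the theory of complexity over complete intersections \cite{Gu,Av}, and of
singular support \cite{AG}. Such operators were combined with the ghost lemma in
\cite{BIKO} to bound the dimension of a triangulated category, and Proposition
\ref{prop:max} uses an elementary argument of the same type. Obstructions of a
$K$-theoretic nature to decompositions of singular varieties are given in
\cite{KPS}. The variants of the question that our method does not reach are
listed in Remark \ref{rem:open}.

\section{The polynomial rank of a triangulated category} \label{sec:rank}

All categories and functors are $\CC$-linear, and all functors are exact. For an
object $F$ we have the graded algebra $\Ext^*(F,F)=\bigoplus_k\Hom(F,F[k])$.

\subsection{Semiorthogonal decompositions}

Let $\cA_1,\ldots,\cA_m$ be strictly full triangulated subcategories of $\cT$.
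We write $\cT=\la\cA_1,\ldots,\cA_m\ra$ if they generate $\cT$ as a triangulated
category and $\Hom(\cA_j,\cA_i)=0$ for $j>i$.

If $\cT=\la\cA,\cB\ra$, then every object $F$ lies in a functorial triangle
 \begin{equation}\label{eqn:triangle}
 b(F)\to F\to a(F)\to b(F)[1].
 \end{equation}
Here $a:\cT\to\cA$ is left adjoint to the inclusion of $\cA$, and $b:\cT\to\cB$
is right adjoint to the inclusion of $\cB$. Both are exact functors. A
decomposition with $m$ components is obtained by iterating this situation.

\begin{lemma}\label{lem:ghost}
 Let $\cT=\la\cA,\cB\ra$, and let $f:F\to F'$ and $g:F'\to F''$ be morphisms with
 $a(f)=0$ and $b(g)=0$. Then $gf=0$.
\end{lemma}

\begin{proof}
The composition $F\to F'\to a(F')$ factors through $a(f)$, so it vanishes. Hence
$f$ factors through $b(F')\to F'$. The composition $b(F')\to F'\to F''$ factors
through $b(g)$, so it vanishes as well.
\end{proof}

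\subsection{The invariant}

Let $R_c=\CC[t_1,\ldots,t_c]$, graded by $\deg t_i=2$.

\begin{definition}\label{def:prk}
 The \emph{polynomial rank} $\prk(\cT)$ is the supremum of the integers
 $c\geq 0$ for which there exist an object $F$ of $\cT$ and an injective
 homomorphism of graded algebras $R_c\to\Ext^*(F,F)$. The zero category is given
 polynomial rank $0$.
\end{definition}

If there is a fully faithful functor $\cT'\to\cT$, then clearly
$\prk(\cT')\leq\prk(\cT)$.

\begin{proposition}\label{prop:max}
 If $\cT=\la\cA_1,\ldots,\cA_m\ra$, then $\prk(\cT)=\max_i\prk(\cA_i)$.
\end{proposition}

\begin{proof}
By induction we may assume that $\cT=\la\cA,\cB\ra$, and only the inequality
$\leq$ needs a proof. Let $R_c\subset\Ext^*(F,F)$. The functors $a$ and $b$
induce homomorphisms of graded algebras
 $$
 R_c\to\Ext^*(a(F),a(F)), \qquad R_c\to\Ext^*(b(F),b(F)).
 $$
Suppose that neither is injective. Then there are non-zero homogeneous elements
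$f,g\in R_c$ with $a(f)=0$ and $b(g)=0$. Lemma \ref{lem:ghost}, applied to
$F\to F[\deg f]\to F[\deg f+\deg g]$, gives $gf=0$. This is impossible, since
$R_c$ is a domain. So $c\leq\prk(\cA)$ or $c\leq\prk(\cB)$.
\end{proof}

Upper bounds for the polynomial rank will come from counting dimensions.

\begin{lemma}\label{lem:growth}
 Let $e\geq 0$ be an integer. If $\dim\Ext^k(F,F)=O(k^{e-1})$ as $k\to\infty$,
 for every object $F$ of $\cT$, then $\prk(\cT)\leq e$.
\end{lemma}

\begin{proof}
For $c\geq 1$, the part of degree $2k$ of $R_c$ has dimension
$\binom{k+c-1}{c-1}$. This is $O(k^{e-1})$ only if $c\leq e$.
\end{proof}

\section{Quasi-smooth derived schemes} \label{sec:derived}

Let $\bX$ be a quasi-smooth derived scheme over $\CC$ whose classical truncation
$X$ is quasi-projective. Thus $\bX$ is, Zariski locally, the derived zero locus
of finitely many functions on a smooth variety. We denote by $D^b(\bX)$ the
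category of complexes with bounded coherent cohomology. For a closed subset
$Y\subset X$, the objects supported on $Y$ form a full triangulated subcategory
$D^b_Y(\bX)$. The skyscraper sheaf at a closed point $x$ is denoted by $\CC_x$.

The restriction of the tangent complex $\TT_\bX$ to $X$ is perfect of amplitude
$[0,1]$. The \emph{obstruction sheaf} is
 $$
 \Ob_\bX=\mathcal{H}^1(\TT_\bX|_X).
 $$
Being a top cohomology sheaf, it commutes with restriction to subschemes. In
particular its fibre at $x$ is $H^1(\TT_{\bX,x})$. We write $\rho_\bX(x)$ for the
dimension of this fibre.

Suppose that $X$ is smooth and connected. Then $H^0(\TT_{\bX,x})=T_xX$ has
constant dimension. The Euler characteristic of $\TT_{\bX,x}$ is constant too,
and therefore so is $\rho_\bX(x)$. In this case $\Ob_\bX$ is a vector bundle, and
we write $\rho_\bX$ for its rank.

\subsection{A lower bound}

The next statement is well known. We recall its proof, which uses the resolution
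of Tate \cite{Ta}.

\begin{lemma}\label{lem:lower}
 If $x\in Y$ is a closed point, then $\prk D^b_Y(\bX)\geq\rho_\bX(x)$.
\end{lemma}

\begin{proof}
Near $x$, write $\bX$ as the derived zero locus of $f_1,\ldots,f_c$ in a smooth
variety $U$. If some $df_i(x)\neq 0$, we can replace $U$ by $\{f_i=0\}$ and drop
$f_i$. So we may assume that all the $f_i$ lie in $\frm^2$, where $\frm$ is the
maximal ideal of $\cO=\cO_{U,x}$. Then $c=\rho_\bX(x)$.

Choose regular parameters $u_1,\ldots,u_s$ of $\cO$, and write
$f_i=\sum_j a_{ij}u_j$ with $a_{ij}\in\frm$. The local dg algebra of $\bX$ at $x$
is $A=\cO[e_1,\ldots,e_c]$, where $\deg e_i=-1$ and $de_i=f_i$. Adjoin graded
commutative variables $y_j$ of degree $-1$ and $w_i$ of degree $-2$:
 $$
 P=A[y_1,\ldots,y_s,w_1,\ldots,w_c], \qquad dy_j=u_j,\quad
 dw_i=e_i-\sum_j a_{ij}y_j .
 $$
Using $e_i'=e_i-\sum_j a_{ij}y_j$ as variables in place of the $e_i$, we see that
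$P$ is the tensor product of the Koszul complex of $u_1,\ldots,u_s$ with the
algebra $\CC[e_i',w_i]$, where $dw_i=e_i'$. Hence $P$ is a semi-free resolution
of $\CC_x$ over $A$. Its differential has coefficients in the ideal generated by
$\frm$ and the $e_i$, so $\Hom_A(P,\CC_x)$ has zero differential.

The operators $\partial/\partial w_i$ are $A$-linear endomorphisms of $P$ of
degree two. They commute with each other and with $d$, so they define a
homomorphism $R_c\to\Ext^*(\CC_x,\CC_x)$. The image of a monomial $t^\alpha$ is
the element of $\Hom_A(P,\CC_x)$ which takes the value $\alpha!$ on $w^\alpha$
and vanishes on all the other monomials in the $y_j$ and $w_i$. These elements
are linearly independent, so the homomorphism is injective.
\end{proof}

We also need a version for classical schemes, which may fail to be quasi-smooth.

\begin{lemma}\label{lem:singular}
 Let $X$ be a classical scheme of finite type over $\CC$, and let $Y$ be a closed
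 subset containing a singular closed point $x$ of $X$. Then
 $\prk D^b_Y(X)\geq 1$.
\end{lemma}

\begin{proof}
The algebra $\Ext^*(\CC_x,\CC_x)$ is the enveloping algebra of the homotopy Lie
algebra $\pi^*$ of $\cO_{X,x}$. The dimension of $\pi^2$ is the minimal number of
relations in a minimal presentation of $\widehat\cO_{X,x}$ as a quotient of a
regular local ring (see \cite[Sections 7 and 10]{Av}). So $\pi^2\neq 0$. By the
Poincar\'e--Birkhoff--Witt theorem, any non-zero element of $\pi^2$ generates a
copy of $R_1$.
\end{proof}

\subsection{Upper bounds}

For $F\in D^b(\bX)$, the sheaves $\cExt^k(F,F)$ are coherent on $X$, and there is
a canonical action of $\Sym(\Ob_\bX)$ on $\bigoplus_k\cExt^k(F,F)$, with
$\Ob_\bX$ placed in degree two. We shall use Gulliksen's finiteness theorem
\cite{Gu}, in the form given by Arinkin and Gaitsgory.

\begin{theorem}[{\cite[Section 4.1]{AG}}]\label{thm:finite}
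 Locally on $X$, the graded module $\bigoplus_k\cExt^k(F,F)$ is finitely
 generated over $\Sym(\Ob_\bX)$.
\end{theorem}

\begin{proposition}\label{prop:upper}
 Let $Y\subset X$ be a reduced closed subscheme which is projective. Suppose that
 $V=\Ob_\bX|_Y$ is a vector bundle of rank $\rho$. Then
 \begin{enumerate}
 \item $\prk D^b_Y(\bX)\leq\rho+\dim Y$.
 \item If $V$ is trivial, in particular if $\rho=0$, then
 $\prk D^b_Y(\bX)\leq\rho$.
 \end{enumerate}
\end{proposition}

\begin{proof}
Take $F\in D^b_Y(\bX)$, and put $\cM_k=\cExt^k(F,F)$. The local-to-global
spectral sequence gives
 \begin{equation}\label{eqn:spectral}
 \dim\Ext^k(F,F)\leq\sum_{p=0}^{\dim Y}h^p(X,\cM_{k-p}).
 \end{equation}
Each $\cM_k$ is supported on $Y$. By Theorem \ref{thm:finite}, a single power of
the ideal of $Y$ annihilates all of them. Filter $\bigoplus\cM_k$ by the powers
of this ideal, and separate the even degrees from the odd ones. This leaves us
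with finitely many graded $\Sym V$-modules $\cN=\bigoplus_l\cN_l$ on $Y$, each
locally finitely generated, where now $V$ has degree one. By
(\ref{eqn:spectral}) and Lemma \ref{lem:growth}, it is enough to prove that
 $$
 h^p(Y,\cN_l)=O(l^{e-1}),
 $$
with $e=\rho+\dim Y$ for (1), and $e=\rho$ for (2).

Suppose first that $V$ is trivial. Then $\cN$ is a coherent sheaf on
$Y\x\CC^\rho$. The projection to $\CC^\rho$ is proper, so
$\bigoplus_l H^p(Y,\cN_l)$ is a finitely generated graded module over a
polynomial ring in $\rho$ variables. Its Hilbert function is $O(l^{\rho-1})$.
This proves (2).

For (1) we may now assume that $\rho\geq 1$. Let $\pi:P=\Proj\Sym V\to Y$, and
let $\cG$ be the coherent sheaf on $P$ associated with $\cN$. For $l\gg 0$ we have
$\pi_*\cG(l)=\cN_l$ and $R^q\pi_*\cG(l)=0$ for $q>0$. Therefore
$h^p(Y,\cN_l)=h^p(P,\cG(l))$. For any line bundle $L$ on a projective scheme $P$,
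ample or not, one has $h^p(P,\cG\ox L^{\ox l})=O(l^{\dim P})$, see
\cite[Example 1.2.33]{La}. As $\dim P=\rho+\dim Y-1$, the result follows.
\end{proof}

\begin{corollary}\label{cor:smooth}
 Let $\bZ$ be a quasi-smooth derived scheme whose truncation is smooth, connected
 and projective. For every non-empty closed subset $Y$,
 $$
 \rho_\bZ\leq\prk D^b_Y(\bZ)\leq\rho_\bZ+\dim Y .
 $$
 If $\rho_\bZ=0$, then $\prk D^b_Y(\bZ)=0$.
\end{corollary}

\begin{proof}
Combine Lemma \ref{lem:lower} and Proposition \ref{prop:upper}.
\end{proof}

\section{Quot schemes of points} \label{sec:quot}

Let $0\to I\to E\to Q\to 0$ be a point $q$ of $\Quot^n(E)$. The tangent complex of
$\bQuot^n(E)$ at $q$ is $R\Hom(I,Q)$, and the same description holds in families
\cite{CK,MPR}. On a surface this is the obstruction theory used in \cite{OP}.

As $E$ is locally free and $Q$ has finite support, $\Ext^i(E,Q)=0$ for $i>0$.
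Hence $\Ext^i(I,Q)=0$ for $i\geq 2$, which shows that $\bQuot^n(E)$ is
quasi-smooth. Moreover,
 $$
 \Ext^1(I,Q)\cong\Ext^2(Q,Q)\cong\Hom(Q,Q\ox K_S)^* .
 $$
We have $Q\ox K_S\cong Q$ and $\chi(I,Q)=rn$. So
 \begin{equation}\label{eqn:dimensions}
 \rho_{\bQuot^n(E)}(q)=\dim\End(Q), \qquad
 \dim T_q\Quot^n(E)=rn+\dim\End(Q).
 \end{equation}
Since $\Quot^n(E)$ is irreducible of dimension $rn+n$, it is smooth at $q$ if and
only if $\dim\End(Q)=n$. For $E=\cO_S$ we always have $\End(Q)=H^0(Q)$, and
therefore
 \begin{equation}\label{eqn:hilb}
 \dim H_\nu=2n, \qquad \rho_{\bH_\nu}=n \qquad (|\nu|=n).
 \end{equation}

Whenever the truncation of $\bX$ maps to $\Sym^n S$, we write $D^b_z(\bX)$ for the
category of objects supported on the fibre over $z$. Assume that $r,n\geq 2$. Fix
distinct points $x_1,\ldots,x_n\in S$, and consider the cycles
 $$
 z_0=x_1+x_2+x_3+\cdots+x_n, \qquad z_1=2x_1+x_3+\cdots+x_n .
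 $$

\begin{proposition}\label{prop:jump}
 The polynomial ranks over $z_0$ and $z_1$ satisfy
 \begin{align*}
 \prk D^b_{z_0}(\bQuot^n(E))&=n, & \prk D^b_{z_1}(\bQuot^n(E))&\geq n+2, \\
 \prk D^b_{z_0}(\Quot^n(E))&=0, & \prk D^b_{z_1}(\Quot^n(E))&\geq 1 .
 \end{align*}
\end{proposition}

\begin{proof}
A point over $z_0$ is a choice of a one-dimensional quotient of each fibre
$E_{x_i}$. So the reduced fibre is $Y=\prod_i\PP(E_{x_i})$. On $S\x Y$ the
universal quotient is
 $$
 \cQ=\bigoplus_{i=1}^n\cO_{x_i}\boxtimes L_i,
 $$
where $L_i$ is the tautological quotient line bundle of the $i$-th factor. Let
$\cI$ be the universal kernel, and $p:S\x Y\to Y$ the projection. The restriction
to $Y$ of the obstruction sheaf of $\bQuot^n(E)$ is
 $$
 \cExt^1_p(\cI,\cQ)\cong\cExt^2_p(\cQ,\cQ)\cong
 \bigoplus_{i=1}^n\Ext^2(\cO_{x_i},\cO_{x_i})\ox L_i^*\ox L_i\cong\cO_Y^{\oplus n}.
 $$
Proposition \ref{prop:upper}(2) and Lemma \ref{lem:lower} give the first equality.
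By (\ref{eqn:dimensions}), $Y$ is contained in the smooth locus of $\Quot^n(E)$.
Applying Proposition \ref{prop:upper}(2) to this smooth open subscheme, whose
obstruction sheaf is zero, we get the second equality.

Since $r\geq 2$, the sheaf
 $$
 Q=\cO_{x_1}^{\oplus 2}\oplus\cO_{x_3}\oplus\cdots\oplus\cO_{x_n}
 $$
is a quotient of $E$. It defines a point over $z_1$ with $\dim\End(Q)=n+2$. By
(\ref{eqn:dimensions}), the obstruction space at this point has dimension $n+2$,
and the point is singular in $\Quot^n(E)$. The two inequalities follow from
Lemmas \ref{lem:lower} and \ref{lem:singular}.
\end{proof}

\section{Decompositions of the derived category} \label{sec:proofs}

We first check that a decomposition which preserves supports can be restricted to
the objects lying over a given cycle.

\begin{lemma}\label{lem:restrict}
 Let $\bX$ be $\Quot^n(E)$ or $\bQuot^n(E)$, and let $\bZ_1,\ldots,\bZ_m$ be
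 quasi-smooth derived schemes whose truncations are projective and map to
 $\Sym^n S$. Suppose that
 $$
 D^b(\bX)=\la\Phi_1D^b(\bZ_1),\ldots,\Phi_mD^b(\bZ_m)\ra ,
 $$
 where the $\Phi_i$ are fully faithful and preserve supports. Then, for every
 closed point $z\in\Sym^n S$,
 $$
 D^b_z(\bX)=\la\Phi_1D^b_z(\bZ_1),\ldots,\Phi_mD^b_z(\bZ_m)\ra .
 $$
\end{lemma}

\begin{proof}
The categories on the right are semiorthogonal subcategories of $D^b_z(\bX)$, so
we only have to prove that they generate. Put
$\cT_j=\la\Phi_1D^b(\bZ_1),\ldots,\Phi_jD^b(\bZ_j)\ra$. We show by induction on
$j$ that they generate every $F\in\cT_j\cap D^b_z(\bX)$. The case $j=0$ is empty.
For $j\geq 1$, the triangle (\ref{eqn:triangle}) reads
 $$
 \Phi_j(G)\to F\to F', \qquad G\in D^b(\bZ_j),\quad F'\in\cT_{j-1}.
 $$
Let $y$ be a closed point of $\bZ_j$ which does not lie over $z$. Then
$\Phi_j(\CC_y)$ and $F$ have disjoint supports, so
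 $$
 \Ext^*(\CC_y,G)=\Ext^*(\Phi_j(\CC_y),F)=0 .
 $$
This implies that $y$ is not in the support of $G$. Indeed, let $K$ be the Koszul
complex, over the local dg algebra at $y$, on a set of generators of the maximal
ideal. Its total cohomology has finite length, so $K$ is an iterated extension of
shifts of $\CC_y$. Hence $K^*\ox G_y=R\Hom(K,G_y)=0$, and Nakayama's lemma gives
$G_y=0$.

Thus $G\in D^b_z(\bZ_j)$. It follows that $\Phi_j(G)$, and hence $F'$, is
supported over $z$. The induction hypothesis applies to $F'$.
\end{proof}

The argument uses very little about the varieties $H_\nu$, and it proves the
following statement.

\begin{theorem}\label{thm:general}
 Suppose that $r,n\geq 2$, and consider a decomposition as in Lemma
 \ref{lem:restrict}. Assume that the truncation $Z_i$ of each $\bZ_i$ is smooth
 and connected, and maps onto $\Sym^n S$. Then $\bX=\bQuot^n(E)$, and for some $i$
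 the fibre of $Z_i$ over $z_1$ has dimension at least two.
\end{theorem}

\begin{proof}
Write $\rho_i=\rho_{\bZ_i}$, and let $d_i$ be the dimension of the fibre of $Z_i$
over $z_1$. By Lemma \ref{lem:restrict} and Proposition \ref{prop:max},
 \begin{equation}\label{eqn:max}
 \prk D^b_z(\bX)=\max_i\,\prk D^b_z(\bZ_i)
 \end{equation}
for all $z$. Every $Z_i$ has a non-empty fibre over $z_0$, so Corollary
\ref{cor:smooth} gives
 \begin{equation}\label{eqn:rho}
 \rho_i\leq\prk D^b_{z_0}(\bX) \qquad\text{for all } i.
 \end{equation}

Suppose that $\bX=\Quot^n(E)$. By Proposition \ref{prop:jump} and (\ref{eqn:rho}),
all the $\rho_i$ vanish. Corollary \ref{cor:smooth} and (\ref{eqn:max}) then give
$\prk D^b_{z_1}(\bX)=0$. This contradicts Proposition \ref{prop:jump}.

So $\bX=\bQuot^n(E)$, and (\ref{eqn:rho}) says that $\rho_i\leq n$. Applying
Proposition \ref{prop:jump}, (\ref{eqn:max}) and Corollary \ref{cor:smooth} over
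$z_1$, we obtain
 $$
 n+2\leq\prk D^b_{z_1}(\bX)\leq\max_i\,(\rho_i+d_i)\leq n+\max_i d_i .
 $$
Hence $d_i\geq 2$ for some $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each $H_\nu$ is smooth, connected and projective, and maps onto $\Sym^n S$. A
point of $H_\nu$ over $z_1$ determines a decomposition of $z_1$ as a sum of
effective cycles of degrees $n_1,\ldots,n_r$, and there are finitely many of
these. If all the summands are reduced, the decomposition determines the point.
Otherwise exactly one summand contains $2x_1$, and the only remaining choice is a
tangent direction at $x_1$. So the fibre of $H_\nu$ over $z_1$ has dimension at
most one, and Theorem \ref{thm:general} rules out the decomposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:absolute}]
By (\ref{eqn:hilb}) and Corollary \ref{cor:smooth},
 $$
 \prk D^b(\bH_\nu)\leq 3n, \qquad \prk D^b(H_\nu)=0 .
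 $$
Write $n=4k+j$, with $k\geq 1$ and $0\leq j\leq 3$. Take distinct points
$y_0,\ldots,y_k\in S$. As $r\geq 4$, the sheaf
 $$
 Q=\cO_{y_0}^{\oplus j}\oplus\cO_{y_1}^{\oplus 4}\oplus\cdots\oplus
 \cO_{y_k}^{\oplus 4}
 $$
is a quotient of $E$ of length $n$. By (\ref{eqn:dimensions}) and Lemma
\ref{lem:lower},
 $$
 \prk D^b(\bQuot^n(E))\geq 16k+j^2=3n+4k-j(3-j)\geq 3n+2 .
 $$
The theorem now follows from Proposition \ref{prop:max}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:perf}]
For a pretriangulated dg category $\cT$, let $\cT^\vee$ be the category of
$\CC$-linear exact functors, in the dg sense, from $\cT$ to $\Perf(\CC)$. Ben-Zvi,
Nadler and Preygel \cite{BNP} prove that $\Perf(\bX)^\vee\simeq D^b(\bX)$ for a
proper derived scheme $\bX$ of finite presentation over $\CC$.

Suppose that $\cT=\la\cA,\cB\ra$. Composition with $a$ and with $b$ embeds
$\cA^\vee$ and $\cB^\vee$ fully faithfully in $\cT^\vee$. Composition with $b$ is
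left adjoint to restriction to $\cB$, and $a$ vanishes on $\cB$, so these two
subcategories are semiorthogonal. They generate, because (\ref{eqn:triangle})
gives a triangle $M\circ b\to M\to M\circ a$ for every $M\in\cT^\vee$. Thus
$\cT^\vee=\la\cA^\vee,\cB^\vee\ra$. By induction on the number of components, a
decomposition of $\Perf(\bQuot^n(E))$ into categories $\Perf(\bH_\nu)$ and
$\Perf(H_\nu)$ would give a decomposition of $D^b(\bQuot^n(E))$ of the kind
excluded by Theorem \ref{thm:absolute}.
\end{proof}

\begin{remark}\label{rem:curves}
On a smooth curve the kernel $I$ is locally free, so $\Ext^1(I,Q)=0$ and all the
polynomial ranks vanish. This is why the obstruction is absent in the setting of
\cite{To,MN}. On a surface the obstruction space is dual to
$\Hom(Q,Q\ox K_S)$. Its dimension is constant in rank one, where $Q$ is cyclic,
and it jumps as soon as the rank is two.
\end{remark}

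\begin{remark}\label{rem:open}
Some variants of the question are not decided here. Theorem \ref{thm:absolute}
says nothing when $r\leq 3$ or $n\leq 3$, so in that range we have only excluded
decompositions which preserve supports. We have not treated enhancements of the
Hilbert schemes which fail to be quasi-smooth. Nor have we treated enhancements
of $\Quot^n(E)$ other than the trivial and the standard ones.
\end{remark}

\end{document}
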